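\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\wF}{\widetilde{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The $K^2$-condition and birational rigidity of del Pezzo fibrations with quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $K^2$-condition implies birational rigidity of smooth del Pezzo fibrations of degree $1$ and $2$. It has been conjectured that this remains true in the presence of the simplest quotient singularities. We disprove the conjecture in both degrees. We also prove it in degree $2$ when the singular points lie in distinct fibers and all but at most three of these fibers are quartic cones. The number three is optimal.
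\end{abstract}

\section{Introduction}
Birational rigidity is one of the main tools for proving that a threefold is not rational. For smooth del Pezzo fibrations $X\to\MP^1$ of degree $1$ and $2$, Pukhlikov \cite{Puk} deduced it from the \emph{$K^2$-condition}, which says that $K_X^2$ does not lie in the interior of the cone $\overline{NE}(X)$. Good models of such fibrations need not be Gorenstein \cite{Cor96}, so one would like to allow quotient singularities.

Krylov \cite[Theorem~1.1]{Kry} did so for fibrations of degree $2$ with $\frac12(1,1,1)$-points, under the assumption that every fiber through a singular point is a quartic cone $q_4(x,y,z)=0$ in $\MP(1,1,1,2)$. We find exactly how many exceptions to this assumption can be allowed.

\begin{Th}\label{main}
Let $\pi:X\to\MP^1$ be a del Pezzo fibration of degree $2$ which satisfies the $K^2$-condition. Suppose that the singular points of $X$ are of type $\frac12(1,1,1)$ and lie in distinct fibers. If at most three of these fibers are not quartic cones, then $X$ is birationally rigid, and hence not rational.
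\end{Th}

The exceptional fibers are not required to be general or normal, and no embedding of them or of $X$ is assumed. With four exceptional fibers the statement is false.

\begin{Th}\label{counter}
There exist del Pezzo fibrations $\pi:X\to\MP^1$
\begin{enumerate}[(i)]
\item of degree $2$, whose singularities are four points of type $\frac12(1,1,1)$ in distinct fibers, and
\item of degree $1$, whose singularities are four points of type $\frac12(1,1,1)$ and three points of type $\frac13(1,1,2)$,
\end{enumerate}
which satisfy the $K^2$-condition and are not birationally rigid. More precisely, $-K_X$ is nef, $K_X^3=0$, and $X$ has a birational involution which does not map fibers of $\pi$ to fibers of $\pi$.
\end{Th}

\subsection{Rigidity of singular del Pezzo fibrations}
By a del Pezzo fibration we mean a three-dimensional Mori fiber space over $\MP^1$. Its Picard group is $\mathbb Z\oplus\mathbb Z$. We use the notion of rigidity of \cite[Definition~4.1]{Kry}, which is also known as rigidity over the base.

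\begin{Def}
A del Pezzo fibration $X\to\MP^1$ is \emph{birationally rigid} if for every birational map $\chi$ from $X$ to a Mori fiber space $V\to B$ the base $B$ is $\MP^1$, the map $\chi$ takes fibers to fibers, and the generic fibers are isomorphic.
\end{Def}

Theorem \ref{counter} disproves both halves of the following statement.

\begin{Conj}[{\cite[Conjecture~1.3]{Kry}}]
The $K^2$-condition implies birational rigidity in degree $2$ if all singularities are of type $\frac12(1,1,1)$, and in degree $1$ if they are of type $\frac12(1,1,1)$ or $\frac13(1,1,2)$.
\end{Conj}

The closest work after \cite{Kry} is that of Abban and Krylov \cite{AK}, on quasi-smooth hypersurfaces in toric $\MP(1,1,1,2)$-bundles. They showed that singular points in fibers other than cones give links to new models $X_I$. They proved rigidity assuming that these fibers are general and that \emph{all} the models $X_I$ satisfy the $K^2$-condition, and they suggested that the condition on $X$ alone may be enough. Theorem \ref{main} needs it only on $X$. An earlier preprint of Okada \cite{Oka15} proposes a criterion for fibrations with normal fibers whose singular points can be excluded or untwisted by birational automorphisms.

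In degree $1$ the $K^2$-condition is known to imply rigidity when $X$ has only $\frac12(1,1,1)$-points and its fibers are sextics in $\MP(1,1,2,3)$ \cite{Oka}, and when $X$ has only $cA_1$-points \cite{KOPP}.

We leave two questions open. Theorem \ref{main} does not treat fibers with several singular points. Also, the second Mori fiber structure in Theorem \ref{counter} is the image of the first under a birational automorphism. So the examples do not decide the variant of the conjecture for Corti's weaker notion of rigidity \cite{Cor00}, used in \cite{AK}, which identifies such structures.

\subsection{The method}
We follow the method of supermaximal singularities \cite{Puk,Cor00}. Points on half-lines are treated with the ladder of \cite{Kry}, which goes back to Pukhlikov's staircase, and singular points with the links of \cite{AK}. A link may destroy the $K^2$-condition. To make up for this we prove a local inequality with an additive constant (Proposition \ref{local}), and we control the curves which violate the $K^2$-condition after one link. The use of such a constant to go beyond the $K^2$-condition appears, in degree $1$, in \cite{Oka}.

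Section 2 collects known results. In Section 3 we describe the fibers of $X$ and the models $X_I$. Theorem \ref{counter} is proved in Section 4, and Theorem \ref{main} in Sections 5--7.

\section{Preliminaries}
We work over $\MC$. For a del Pezzo fibration $X$ we put $L=-K_X$ and denote a fiber by $F$. The same letters denote the pullbacks of these divisors. A curve is \emph{vertical} if it lies in a fiber and \emph{horizontal} otherwise. The degree of a vertical cycle $C$ is $\deg C=L\cdot C$. Curves are often identified with their proper transforms.

A \emph{mobile boundary} $\CM$ is a mobile linear system taken with a positive rational coefficient. The cycle $\CM^2$ is the intersection of two general members, multiplied by the square of this coefficient. Discrepancies are denoted by $a(\nu,X,\CM)$.

\begin{Lemma}\label{nef}
A del Pezzo fibration $X$ of degree $d$ satisfies the $K^2$-condition if and only if $L+\frac1dK_X^3\,F$ is nef. In this case $K_X^3\ge0$.
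\end{Lemma}
\begin{proof}
The cone $\overline{NE}(X)$ is two-dimensional. The divisor is positive on its vertical ray and vanishes on $K_X^2$, and $F\cdot K_X^2>0$. This gives the equivalence. The cube of the divisor is $2K_X^3$.
\end{proof}

\begin{Prop}[{\cite[Theorem~3.12]{Cor00}, \cite[Lemma~2.6, Proposition~2.7]{Kry}}]\label{corti}
Let $\CM$ be a mobile boundary on a smooth threefold $V$, let $S_i$ be prime divisors, and let $\alpha_i\ge0$. Suppose that $a(\nu,V,\CM-\sum\alpha_iS_i)\le0$ and that the center $B$ of $\nu$ lies on every $S_i$.
\begin{enumerate}[(i)]
\item Suppose $B$ is a point. Write $\CM^2=Z_0+\sum Z_i$ as a sum of effective cycles with $Z_i$ supported on $S_i$. Then there are numbers $0<\theta_i\le1$ such that
\[\mult_BZ_0+\sum\theta_i(\mult_BZ_i-4\alpha_i)\ge4.\]
\item If $B$ is a curve, then $\mult_B\CM^2\ge4\alpha_i$ for every $i$.
\end{enumerate}
\end{Prop}

Part (i) is Corti's inequality. Part (ii) is Cheltsov's inequality on a surface transversal to $B$.

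If $G$ is the exceptional divisor of the blow up of a smooth rational curve $\Gamma$ in the smooth locus of a threefold $V$, then for pullbacks $D,D'$ of divisors on $V$ we have
\begin{equation}\label{blowup}
G^3=2+K_V\cdot\Gamma,\qquad D\cdot G^2=-D\cdot\Gamma,\qquad D\cdot D'\cdot G=0.
\end{equation}

A point of type $\frac12(1,1,1)$ is called a \emph{half-point}. The exceptional divisor $E\cong\MP^2$ of its blow up has discrepancy $\frac12$ and normal bundle $\CO(-2)$.

\begin{Prop}[\cite{Kaw96}]\label{kaw}
If $a(E,X,\CM)\ge0$, then $(X,\CM)$ is canonical in a neighborhood of the half-point.
\end{Prop}

\begin{Prop}[\cite{Isk}]\label{isk}
Let $S$ be a del Pezzo surface of degree $2$ and Picard rank $1$ over $\MC(t)$. Any del Pezzo surface of Picard rank $1$ birational to $S$ is isomorphic to $S$. Any mobile linear system on $S$ is taken by a birational automorphism to a system $\Lambda\subset|-nK_S|$ such that $(S,\frac1n\Lambda)$ is canonical.
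\end{Prop}

\begin{Prop}\label{free}
\begin{enumerate}[(i)]
\item \textup{(\cite[Theorem~3.1]{Kaw00})} Let $(B,\Delta)$ be a projective klt pair of dimension at most $2$. If $D$ is a nef Cartier divisor and $D-K_B-\Delta$ is nef and big, then $H^0(B,D)\ne0$.
\item \textup{(\cite{CF}, \cite[Theorem~1.1]{CFHR})} Let $\Phi$ be an effective divisor with complete support on a smooth surface. A line bundle on $\Phi$ whose degree on every subcurve $0<B\le\Phi$ is at least $2p_a(B)$ is globally generated and has vanishing $H^1$.
\end{enumerate}
\end{Prop}

\section{Fibers containing one half-point}
In this section, and in Sections 5--7, $\pi:X\to\MP^1$ is a del Pezzo fibration of degree $2$ whose singularities are half-points in distinct fibers. Let $Y\to X$ be the blow up of all of them, with exceptional divisors $E_j$, and put
\[H=-K_Y=L-\tfrac12\sum E_j.\]
For a fiber $F$ through a half-point $Q$, with exceptional divisor $E$, we have $F=\wF+mE$ on $Y$. Here $\wF$ is the proper transform and $m\ge1$. Note that $H|_E=\CO(1)$ and $H^2\cdot\wF=2-m$.

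\begin{Prop}\label{equation}
Let $F$ be a fiber, given by $t=0$. Over a neighborhood $U$ of $\pi(F)$, the variety $X$ is a hypersurface in $\MP(1_x,1_y,1_z,2_w)\times U$. Its equation is $w^2=r$ if $F$ contains no half-point, and
\[tw^2+2qw=r\]
otherwise. Here $q$ and $r$ are forms in $x,y,z$ of degrees $2$ and $4$ over $\CO(U)$. In the second case either $m=1$ and $q|_{t=0}\ne0$, or $m=2$ and $q=0$.
\end{Prop}
\begin{proof}
\emph{Step 1: $F$ is a prime divisor.} Since $\rho(X)=2$, we have $F=kF_0$ with $F_0$ prime. The Riemann--Roch formula \cite[Theorem~10.2]{Reid} gives
\[\chi(\CO_X(jF_0))=1+\frac jk-\frac{\delta_j}8,\]
where $\delta_j\in\{0,1\}$ is the number of points at which $jF_0$ is not Cartier. Taking $j=2$ we get $k\le2$, and taking $j=1$ we get $k=1$.

We now work over a small affine $U$. The module $H^0(Y,H)=H^0(X,L)$ is free of rank $3$. A section vanishing on $F$ is divisible by $t$, so a basis $x,y,z$ stays linearly independent on $F$. Let $D\in|H|$ be given by a general linear combination of $x,y,z$.

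\emph{Step 2: $H$ is nef over $U$.} Suppose $H\cdot\Gamma<0$ for a vertical curve $\Gamma$. Then $F$ contains a half-point, $\Gamma\subset D\cap\wF$, and $\Gamma\not\subset E$. Since $H\cdot\Gamma\le-1$ and $L\cdot\Gamma\ge\frac12$, we have $E\cdot\Gamma\ge3$. Hence $\wF\cdot\Gamma\le-3$. Let $\mu$ be the coefficient of $\Gamma$ in the cycle $D\cdot\wF$.

Suppose $\mu=1$. Let $S$ be the minimal resolution of the normalization of the component of $D$ containing $\Gamma$. By adjunction $K_S+\Delta\sim0$, where $\Delta$ is effective and does not contain $\Gamma$. Therefore $(\Gamma^2)_S\ge-2$. But $\Gamma$ has coefficient $1$ in $\wF|_S$, so $\wF\cdot\Gamma\ge-2$, a contradiction.

Suppose $\mu\ge2$. Now let $S$ be the minimal resolution of the normalization of $\wF$, and let $\Lambda$ be the mobile part of the net cut out on $S$ by $x,y,z$. Then $L\cdot\Lambda\le2-\frac\mu2\le1$, while $(L|_S)^2=2$. By the Hodge index theorem $\Lambda^2=0$. So a member of $\Lambda$ consists of at least two fibers $C$ of a fibration, and $L\cdot C=\frac12$. As $H\cdot C$ is a non-negative integer, $H\cdot C=0$ and $E\cdot C=1$. Adjunction gives
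\[-2\le K_S\cdot C\le(K_Y+\wF)\cdot C=-m,\]
so $(H|_S)^2=2-m\ge0$. By the Hodge index theorem the effective divisor $H|_S$ is numerically a multiple of $C$. Thus it is nef, again a contradiction.

\emph{Step 3: $|H|$ is free.} By the base point free theorem, $H$ is the pullback of the relatively ample Cartier divisor $-K_W$ on a threefold $W$ with canonical singularities. Let $D_W\in|-K_W|$ be general. We show that $(W,D_W)$ is plt by the argument of \cite{Kaw00}.

If it is not, then for some $c\le1$ the pair $(W,cD_W)$ is log canonical and has a minimal log canonical center $B$ in the base locus. This center lies in the central fiber, so it is projective of dimension at most $2$. The divisor $-K_W-(K_W+cD_W)$ is relatively ample. By the vanishing theorem every section of $-K_W|_B$ extends to $W$. By subadjunction and Proposition \ref{free}(i) there is a nonzero section. This is absurd.

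Thus $D_W$ has Du Val singularities and trivial canonical class. By the canonical bundle formula its minimal resolution is a relatively minimal genus one fibration whose central fiber $\Phi$ is not multiple. Proper subcurves of $\Phi$ have $p_a\le0$, and $H$ is nef of degree $2$ on $\Phi$. By Proposition \ref{free}(ii) and base change, $-K_W|_{D_W}$ is free after shrinking $U$. Since $H^1(W,\CO_W)=0$, so is $-K_W$.

\emph{Step 4: the equation.} It follows that $W$ is a double cover $\omega^2=f$ of $\MP^2\times U$, where $f$ is a quartic form. If there is no half-point, then $X=W$. Otherwise $E$ maps isomorphically onto the plane $t=0$, and $m\le2$ by Step 2.

If $m=1$, then $\wF$ also maps birationally onto this plane. So $f=q^2+tr$ with $q|_{t=0}\ne0$, and we may assume that $\omega=q$ on $\wF$ and $\omega=-q$ on $E$. If $m=2$, the cover is ramified along $E$. Then $f=tr$ with $r|_{t=0}\neq0$, and we put $q=0$. In both cases $w=(\omega-q)/t$ is a rational section of $2H$ whose only pole is a simple pole along $E$. In other words, $w$ is a section of $2L$ which does not vanish at $Q$.

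Hence $x,y,z,w$ define a finite birational morphism from $X$ onto the hypersurface $tw^2+2qw=r$. In particular, the central fiber of the hypersurface is irreducible. If $m=1$, it is reduced because its equation is linear in $w$. If $m=2$, the derivative of the equation with respect to $t$ does not vanish identically on it. So the hypersurface is normal, and the morphism is an isomorphism.
\end{proof}

We call a half-point \emph{ordinary} if $m=1$ and \emph{conical} if $m=2$. The index one cover of $F$ at $Q$ has multiplicity $2m$, so $Q$ is conical exactly when $F$ is a quartic cone. A section of $\pi$ cannot pass through a conical point, since $E$ has multiplicity $2$ in the fiber. Let $N$ and $N_c$ be the numbers of ordinary and conical points.

\subsection{The double cover}
Write $\pi_*\CO_X(L)=\bigoplus\CO(-a_i)$ with $a_0\le a_1\le a_2$, and put $A=a_0+a_1+a_2$. The corresponding sections $x_i\in H^0(X,L+a_iF)$ define a morphism $\varphi:Y\to\MP$ of degree $2$ onto a $\MP^2$-bundle over $\MP^1$. The divisor $H$ is the pullback of the tautological class, which we also denote by $H$. On $\MP$ we have $H^3=-A$ and $-K_\MP=3H+(A+2)F$. Hence the Stein factorization $W$ of $\varphi$ is given by $\omega^2=f$, where $\omega$ is a section of $2H+(A+2)F$, and
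\begin{equation}\label{kappa}
\kappa:=K_X^3=2A-\tfrac12(N+N_c).
\end{equation}
Let $p$ be the binary form of degree $N_c$ which defines the fibers through the conical points. By Proposition \ref{equation},
\begin{equation}\label{xi}
\xi:=\omega/p\in H^0\big(X,\,2L+(A+2-N_c)F\big).
\end{equation}

A \emph{half-line} is a curve $\Theta\subset Y$ contracted by $\varphi$. Near a fiber with a half-point, $Y$ is the hypersurface $tw^2+2qws=rs^2$ in a $\MP^1$-bundle over $\MP$, and $E$ is given by $s=0$. So the half-lines are the fibers of this bundle over the points $t=q=r=0$. In particular, a half-line $\Theta$ is a whole fiber of $\varphi$, its conormal bundle in $Y$ is globally generated, and
\[H\cdot\Theta=0,\qquad E\cdot\Theta=1,\qquad\wF\cdot\Theta=-m.\]

\subsection{Twists}
Let $\iota$ be the Geiser involution $\omega\mapsto-\omega$. It acts biregularly on $X$ away from the fibers with ordinary points. Let $I$ be a set of ordinary points. Remove from $X$ the fibers through the points of $I$, and glue their neighborhoods back by means of $\iota$. We call the result $X_I$ a \emph{twist} of $X$. These are the models introduced in \cite{AK}.

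The twist is locally isomorphic to $X$ over $\MP^1$. So it is a del Pezzo fibration of the same kind, with the same $W$, $a_i$, $N$, $N_c$ and $\kappa$. The involution $\iota$ induces an isomorphism between $X_I$ and the twist by the complement of $I$. Put $L_I=-K_{X_I}$. For a horizontal curve $\Gamma$ the construction gives
\begin{equation}\label{twist}
L_I\cdot\Gamma=H\cdot\Gamma+\frac12\sum_{j\notin I}E_j\cdot\Gamma+\frac12\sum_{j\in I}E_j\cdot\iota(\Gamma),
\end{equation}
where the right-hand side is computed on $Y$.

\section{Counterexamples}
We use the following observation to compute Picard ranks.

\begin{Lemma}\label{picard}
Let $X$ be a projective threefold with terminal quotient singularities. Let $X\to\MP^1$ be a fibration with irreducible fibers such that $-K_X$ is relatively ample. If some fiber has Picard rank $1$, for instance if it is a weighted cone over a curve, then $\rho(X)=2$.
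\end{Lemma}
\begin{proof}
Given a divisor $D$, choose $a\in\MQ$ such that $D'=D+aK_X$ is numerically trivial on that fiber. Then $D'^2\cdot F=D'\cdot K_X\cdot F=0$. By the Hodge index theorem $D'$ is trivial on the generic fiber, so it is equivalent to a multiple of $F$.
\end{proof}

The fibers of a quasi-smooth hypersurface in a bundle of weighted projective $3$-spaces are irreducible. Indeed, a hypersurface $f_1f_2+tf_3=0$ is not quasi-smooth along the nonempty set $t=f_1=f_2=f_3=0$.

\subsection{Degree two}
Consider the toric variety with the grading
\[
\left(\begin{array}{ccccccc}
u&v&x_0&x_1&x_2&y_0&y_1\\
0&0&1&1&1&2&2\\
1&1&0&0&1&0&0
\end{array}\right)
\]
and the irrelevant ideal $\langle u,v\rangle\cap\langle x_0,x_1,x_2,y_0,y_1\rangle$. Let $V$ be the complete intersection
\begin{gather*}
uy_0+vy_1=x_0x_2,\\
x_2^2y_0+v^2(y_0^2+x_1^4)+u(ug_4+vh_4+x_2g_3)=0,
\end{gather*}
where $g_4,h_4,g_3$ are general forms of degrees $4,4,3$ in $x_0,x_1,y_0,y_1$. The first equation defines a $\MP(1,1,1,2)$-bundle over $\MP^1_{u,v}$, in which $V$ is a family of quartics. By adjunction $-K_V$ has bidegree $(1,0)$.

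\begin{Lemma}
The variety $V$ is a del Pezzo fibration of degree $2$. Its singularities are four half-points in distinct fibers.
\end{Lemma}
\begin{proof}
By Bertini's theorem it is enough to check quasi-smoothness along the fiber $u=0$ and along the section
\[B_1=\{x_0=x_1=y_0=y_1=0\}.\]
Along $B_1$ the differentials $u\,dy_0+v\,dy_1-x_2\,dx_0$ and $x_2^2\,dy_0$ are independent. The fiber $u=0$ is the cone $y_0^2+x_2^2y_0+x_1^4=0$ over a smooth curve of genus one. At its vertex the derivative of the second equation with respect to $u$ is $h_4(1,0,0,0)\ne0$. So $V$ is quasi-smooth.

Where $x_0=x_1=0$ we can write $(y_0,y_1)=(vs,-us)$. The second equation becomes
\begin{equation}\label{base}
s\big(vx_2^2+p_4(u,v)s\big)=0,
\end{equation}
where $p_4$ is a general quartic with $p_4(0,1)=1$. The singular points of $V$ are given by $x_0=x_1=x_2=p_4=0$. The roots of $p_4$ are simple, so these are four half-points. Finally, $\rho(V)=2$ by Lemma \ref{picard}.
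\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
By \eqref{base}, the base curve of the anticanonical pencil $\langle x_0,x_1\rangle$ is the sum of two sections $B_1$ and $B_2=\iota(B_1)$. The section $B_1$ avoids the half-points. The section $B_2$ passes through all four of them, so they are ordinary. Since $x_2$ does not vanish on $B_1$, we have $H\cdot B_1=H\cdot B_2=-1$.

Let $X=V_I$, where $I$ consists of two of the half-points. By \eqref{twist},
\[-K_X\cdot B_1=-K_X\cdot B_2=-1+\tfrac12+\tfrac12=0.\]
The base curve of the pencil on $X$ is again $B_1+B_2$. Hence $-K_X$ is nef and $K_X^3=0$. By Lemma \ref{nef} the $K^2$-condition holds.

Put $x_0=v=1$ and $u=t$, so that $x_2=ty_0+y_1$. The field $\MC(X)=\MC(V)$ is the quadratic extension of $\MC(x_1,y_0,y_1)$ given by $\alpha t^2+\beta t+\gamma=0$, where
\[\alpha=y_0^3+g_4+y_0g_3,\quad\beta=2y_0^2y_1+h_4+y_1g_3,\quad\gamma=y_0y_1^2+y_0^2+x_1^4.\]
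Let $\tau$ be its Galois involution and let $t'=\tau(t)$. Suppose $\tau$ maps fibers to fibers. Then $t\mapsto t'$ is a nontrivial involution of $\MP^1$, so there is a nontrivial relation $c_2tt'+c_1(t+t')+c_0=0$ with constant coefficients. This means that $c_2\gamma-c_1\beta+c_0\alpha=0$. But the parts of $\alpha,\beta,\gamma$ which are cubic in $y_0,y_1$ are linearly independent, a contradiction.
\end{proof}

\subsection{Degree one}
Consider the $\MP(1,1,2,3)$-bundle over $\MP^1_{u,v}$ with the grading
\[
\left(\begin{array}{cccccc}
u&v&x&y&z&w\\
0&0&1&1&2&3\\
1&1&0&0&0&1
\end{array}\right).
\]
Put $s=vz-ux^2$. For general constants $c_1,\dots,c_4$ let
\begin{multline*}
g=v(xs-vy^3)^2+2u^2x^2zs+u^3(z^3-2x^3y^3)\\
+c_1s^3+c_2uzs^2+(c_3v+c_4u)u^2y^6.
\end{multline*}
Let $V_\varepsilon$ be the hypersurface of bidegree $(6,3)$ given by
\begin{equation}\label{sextic}
(v-u)w^2+\varepsilon vysw=g.
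\end{equation}
Its anticanonical class has bidegree $(1,0)$. We modify the fiber $u=0$. Put $v=1$, $u=t$, and
\[\bar x=tx,\qquad\bar z=s/t,\qquad\bar w=w/t,\qquad\bar r=(xs-y^3+t^3x^3)/t.\]
Then $tz=\bar x^2+t^2\bar z$, and the first three terms of $g$ add up to $t^2\bar r^2+2t^2x^2s^2+t^3(z^3-t^3x^6)$. So for $t\ne0$ the hypersurface is isomorphic to the complete intersection
\begin{equation}\label{ci}
\begin{aligned}
t\bar r&=\bar x\bar z+\bar x^3-y^3,\\
(1-t)\bar w^2+\varepsilon y\bar z\bar w-\bar r^2&=3\bar x^4\bar z+(2+c_2+3t^2)\bar x^2\bar z^2\\
&\quad+(c_1t+c_2t^2+t^4)\bar z^3+(c_3+c_4t)y^6
\end{aligned}
\end{equation}
in $\MP(1_{\bar x},1_y,2_{\bar z},3_{\bar w},3_{\bar r})\times\mathbb A^1$. Let $X_\varepsilon$ be obtained by gluing \eqref{ci} to the part $u\ne0$ of $V_\varepsilon$.

The change $(x,z)\mapsto(\bar x,\bar z)$ has Jacobian $1$. The Jacobian of \eqref{ci} with respect to $\bar r,\bar w$ equals the derivative of \eqref{sextic} with respect to $w$. Therefore the identifications $\CO(1)\cong\CO(-K)$ given by adjunction on the two charts agree.

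\begin{Lemma}
For small $\varepsilon$ the variety $X_\varepsilon$ is a del Pezzo fibration of degree $1$. Its singularities are four half-points and three points of type $\frac13(1,1,2)$.
\end{Lemma}
\begin{proof}
We first check that $X_0$ is quasi-smooth. By Bertini's theorem it is enough to do this along the locus which stays fixed as the $c_i$ vary.

On the chart $u=1$ this locus is the curve $y=s=0$, that is
\begin{equation}\label{curve}
y=0,\qquad x^2=vz,\qquad(v-1)w^2=z^3.
\end{equation}
The differentials of these three equations are independent at every point of the curve, so $X_0$ is quasi-smooth along it.

On the fiber $t=0$ the fixed locus is $\bar x=y=0$, $\bar w^2=\bar r^2$. There the differentials of \eqref{ci} are
\[\bar r\,dt-\bar z\,d\bar x\qquad\text{and}\qquad2\bar w\,d\bar w-2\bar r\,d\bar r-(\bar w^2+c_1\bar z^3)\,dt,\]
and they are independent. Hence $X_\varepsilon$ is quasi-smooth for small $\varepsilon$.

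The singular points with $u\ne0$ are the three half-points
\[x=y=w=u^3+c_2uv^2+c_1v^3=0\]
and the point $x=y=z=v-u=0$ of type $\frac13(1,1,2)$. The fiber $t=0$ contains the half-point $\bar x=y=\bar w=\bar r=0$, with orbifold coordinates $y,\bar w,\bar r$. It also contains the two points $\bar x=y=\bar z=0$, $\bar w=\pm\bar r$, of type $\frac13(1,1,2)$.

The fiber $t=0$ of $X_0$ is irreducible. Indeed, it meets $\bar x=0$ in a curve, and its part $\bar x=1$ is given by equating $\bar w^2-\bar r^2$ to a nonzero polynomial in $y$. The other fibers are irreducible by quasi-smoothness, and the fiber $u=v$ is a cone. By Lemma \ref{picard}, $\rho(X_0)=2$. The $X_\varepsilon$ form a proper smooth family of orbifolds, so they are homeomorphic. Since $H^2(\CO_{X_\varepsilon})=0$, we get $\rho(X_\varepsilon)=b_2(X_\varepsilon)=b_2(X_0)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
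Let $X=X_\varepsilon$ with $\varepsilon\ne0$ small. We have the sections
\[y\in H^0(X,L),\qquad s/u\in H^0(X,2L),\qquad ux\in H^0(X,L+F).\]
The first two have only two common zeros on the fiber $t=0$, the points of index $3$. So they cut out the closure $B\equiv2K_X^2$ of the curve \eqref{curve}. This curve is irreducible, and $F\cdot B=2$.

The section $ux$ vanishes on $B$ at the smooth point of $X$ where $v=0$ and at the three points of index $3$. At each of them it is an orbifold coordinate on $B$. Thus $(L+F)\cdot B=1+3\cdot\frac13=2$, that is $L\cdot B=0$. Hence $L$ is nef, $L^3=0$, and the $K^2$-condition holds.

Put $x=1$ and regard \eqref{sextic} as a cubic in $\MP^2_{u,v,w}$ over $\MC(y,z)$. Its function field is $\MC(X)$. The line $u=v$ is tangent to the cubic at the smooth point $O=(0:0:1)$ and meets it transversally at one more point $O'$. The function $t$ is the projection from $O$, so $t^{-1}(1)=\{O,O'\}$. Let $\tau$ be the involution defined by the projection from $O'$. Then $\tau(O)=O$. If $\tau$ mapped fibers of $\pi$ to fibers, it would preserve $t^{-1}(1)$. Then it would fix $O'$, and $O'$ would be a flex.

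Put $v=1$, $e=1-t$ and $c=\varepsilon ys$. Near $O'$ the equation $ew^2+cw=g$ gives
\[w=\frac gc-e\frac{g^2}{c^3}+2e^2\frac{g^3}{c^5}-\cdots.\]
Here $g$ and $s$ are polynomials in $e$ whose constant terms are not divisible by $y$. So the coefficient of $e^2$ in the Taylor expansion of $w$ has a pole of order $5$ along $y=0$. In particular it is nonzero, and $O'$ is not a flex.
\end{proof}

\section{Rigidity of del Pezzo fibrations}
We return to the setting of Section 3. In this section we reduce the study of birational maps to the study of smooth points.

Let $\chi:X\dashrightarrow V$ be a birational map to a Mori fiber space $V\to B$. Choose a very ample system $|-n'K_V+D_B|$, where $n'>0$ and $D_B$ is the pullback of an ample divisor on $B$ (zero if $B$ is a point). Take its transform on $X$ with the coefficient $\frac1n$ for which we get a mobile boundary
\[\CM\equiv L+\lambda F.\]
By Proposition \ref{isk}, after composing $\chi$ with a birational automorphism of the generic fiber we may assume that $(X,\CM)$ is canonical on the generic fiber.

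Let $\widehat X$ be a common resolution of $X$ and $V$. For $t\in\MP^1$ let $\gamma_t\ge0$ be the smallest number such that $a(G,X,\CM-\gamma_tF_t)\ge0$ for all components $G$ of the fiber of $\widehat X$ over $t$. The following is a form of the Noether--Fano inequality, cf.\ \cite{Puk}, \cite[\S5]{Cor00}.

\begin{Prop}\label{NF}
If $\lambda\ge\sum\gamma_t$, then $B\cong\MP^1$ and $\chi$ takes fibers to fibers.
\end{Prop}
\begin{proof}
Put $\delta=\lambda-\sum\gamma_t$. Computing $K_{\widehat X}+\widehat\CM$ from both sides, we get
\[\delta F+R\sim_\MQ\tfrac1n\big((n-n')K_V+D_B\big)+R'.\]
Here $R$ is effective and contains no whole fiber, and its horizontal components are exceptional over $X$. The divisor $R'$ is effective, and its components are exactly the divisors exceptional over $V$.

The left-hand side is effective, so $n'\ge n$. It is not big on the generic fiber, so $n'=n$. Now $R$ and $R'$ both give the fixed part of the divisible multiples of this divisor. Hence $R=R'$ and $n\delta F\sim_\MQ D_B$. If $\delta>0$, we are done.

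If $\delta=0$, then $B$ is a point and $\rho(V)=1$. So for some $c>0$ the divisor $F-c\widehat\CM$ is equivalent to a combination of components of $R$. Pushing this relation to the generic fiber of $X$ gives $c=0$, a contradiction.
\end{proof}

\begin{Lemma}[cf.\ \cite{AK}]\label{untwist}
There is a twist $X_I$ such that $(X_I,\CM)$ is canonical near every half-point.
\end{Lemma}
\begin{proof}
Near a fiber with a half-point, the transform of $\CM$ on $Y$ is equivalent to $H+cE$, where $c=a(E,X,\CM)$. If the point is conical, then $\wF$ is covered by half-lines $\Theta$, so $c=(H+cE)\cdot\Theta\ge0$.

If the point is ordinary, then $Y\to W$ contracts no divisor in this fiber. So $\iota$ is an isomorphism in codimension one on $Y$ near the fiber, and it exchanges $E$ with $\wF\sim-E$. Thus twisting changes the sign of $c$. Let $I$ be the set of points with $c<0$, and apply Proposition \ref{kaw}.
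\end{proof}

\begin{Lemma}\label{curves}
If $\Gamma\subset F$ is a curve containing no half-point, then $\mult_\Gamma\CM\le1$.
\end{Lemma}
\begin{proof}
Suppose $\mu=\mult_\Gamma\CM>1$. The cycle $\CM\cdot F$ has degree $2$, and $\deg\Gamma$ is an integer. So $\deg\Gamma=\mult_\Gamma F=1$. In the coordinates of Proposition \ref{equation}, the curve $\Gamma$ projects isomorphically onto a line in $\MP^2$. Hence it is cut out by $t$, a linear form, and an equation $w=q'(x,y,z)$.

Let $G$ be the exceptional divisor of the blow up of $\Gamma$. Then $2L-G$ is nef over the base, and \eqref{blowup} gives
\[0\le(2L-G)\cdot(F-G)\cdot(L+\lambda F-\mu G)=3-3\mu,\]
a contradiction.
\end{proof}

\section{Multiplicities on the ladder}
In this section $(X,\CM)$ is canonical near every half-point. Write
\[\CM^2=Z^h+\sum Z_t,\]
where $Z^h$ is horizontal and $Z_t$ lies in $F_t$. Then $F\cdot Z^h=2$.

Let $\Theta$ be a half-line, let $G_1$ be the exceptional divisor of its blow up, and let $E$ be the divisor $E_j$ which it meets. For a horizontal cycle $Z$ put
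\[\zeta_\Theta(Z)=\big(G_1+\tfrac12E\big)\cdot Z.\]
Both $G_1$ and $E$ are components of the fiber. So for a horizontal curve $\Gamma$ we have
\begin{equation}\label{zeta}
\zeta_\Theta(\Gamma)\le F\cdot\Gamma,\qquad\text{and}\qquad\zeta_\Theta(\Gamma)\le\tfrac12F\cdot\Gamma\ \text{ if }\Gamma\cap\Theta=\emptyset\text{ on }Y.
\end{equation}

\begin{Prop}\label{local}
Suppose $\gamma_t>0$. Let $h\le2$ be a number such that $h+\zeta_\Theta(Z^h)\le\frac52$ for every half-line $\Theta$ over $t$. Then
\[\deg Z_t\ge4\gamma_t+h.\]
\end{Prop}

The proof occupies the rest of the section. Put $F=F_t$ and $\gamma=\gamma_t$, and assume that $\deg Z_t<4\gamma+h$. There is a valuation $\nu$ with center in $F$ such that $a(\nu,X,\CM-\gamma F)=0$. The pair $(X,\CM)$ is not canonical at $\nu$. By our assumption and Lemma \ref{curves}, the center is a smooth point $P$.

Let $C$ be the cycle $Z_t$ with the half-line through $P$ removed, if there is one. A general section of $L$ near $F$ which vanishes at $P$ contains no component of $C$. Hence
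\begin{equation}\label{mults}
\mult_PC\le\deg Z_t<4\gamma+2,\qquad\mult_PZ^h\le2.
\end{equation}
If $P$ lies on no half-line, this contradicts Proposition \ref{corti}(i). So let $\Theta$ be the half-line through $P$.

\subsection{Construction of the ladder}
Put $Y_0=Y$ and $\Theta_0=\Theta$. Let $Y_i\to Y_{i-1}$ be the blow up of $\Theta_{i-1}$, with exceptional divisor $G_i$. If $G_i\cong\MF_2$, let $\Theta_i$ be its negative section. We continue as long as $G_i\cong\MF_2$ and the center of $\nu$ is a point of $\Theta_i$. The discrepancy of $\nu$ over $Y_i$ drops at each step, so the process stops at some $Y_k$. We keep the names $G_i$ and $\wF$ for proper transforms.

\begin{Lemma}\label{ladder}
The surface $G_i$ is $\MF_0$ or $\MF_2$, and $-G_i|_{G_i}$ maps it birationally onto a quadric in $\MP^3$. If $G_i\cong\MF_2$, then $G_i\cdot\Theta_i=0$, the curve $\Theta_i$ lies on $\wF$, and it is disjoint from $G_j$ for $j<i$.
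\end{Lemma}
\begin{proof}
The conormal bundle of $\Theta_0$ is globally generated of degree $2$. So the normal bundle is $\CO(-1)^{\oplus2}$ or $\CO\oplus\CO(-2)$. Suppose that the same is true of $\Theta_{i-1}$. This gives the first assertion.

If $G_i\cong\MF_2$, it follows that $G_i\cdot\Theta_i=0$. The normal bundle of $\Theta_i$ is then an extension of $\CO$ by $\CO(-2)$, so it is again of one of the two types. By induction $\wF\cdot\Theta_i=\wF\cdot\Theta_0<0$, so $\Theta_i\subset\wF$. Finally, $G_{i-1}\cap G_i$ is a section of $G_i$ of class $-G_i|_{G_i}$, so it misses $\Theta_i$. The earlier divisors miss $\Theta_{i-1}$, and hence $G_i$.
\end{proof}

\subsection{Degrees of the cycles}
Let $\CM_i$ be the transform of $\CM$ on $Y_i$. Put
\[\lambda_i=\mult_{\Theta_{i-1}}\CM_{i-1},\qquad\alpha_i=a(G_i,X,\CM-\gamma F),\qquad\alpha_0=0.\]
By Lemma \ref{ladder},
\begin{equation}\label{alpha}
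\alpha_i\ge\alpha_{i-1}+1-\lambda_i+\gamma.
\end{equation}
For $i\ge1$ let $C_i$ be the part of $\CM_i^2$ lying in $G_i$, with $\Theta_i$ removed. Put $d_i=-G_i\cdot C_i$ and $d_0=0$. By Lemma \ref{ladder}, $d_i$ bounds the multiplicity of $C_i$ at every point outside $\Theta_i$. For $i<k$ we also have
\begin{equation}\label{next}
C_i\cdot G_{i+1}=(C_i\cdot\Theta_i)_{G_i}\le d_i,
\end{equation}
because $-G_i|_{G_i}$ is the sum of $\Theta_i$ and two fibers.

\begin{Lemma}\label{degrees}
We have $0\le d_i<4\alpha_i$ for $1\le i\le k$.
\end{Lemma}
\begin{proof}
Write $\CM_0\equiv L+\lambda F-\frac b2E$. Then $\CM_0^2\cdot E=b^2$, and $\CM_{i-1}\cdot\Theta_{i-1}=\frac12(1-b)$ for all $i$. By \eqref{blowup},
\[\CM_i^2\cdot G_i=\lambda_i(1-b)+2\lambda_i^2.\]

Let $C_0$ be the part of $\CM_0^2$ lying over $t$, with $\Theta$ removed. It includes the components inside $E$. These are far from $P$, but they may meet $\Theta$ and have to be counted. Since $H\cdot\Theta=0$ and $H=L-\frac12E$ near the fiber,
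\[H\cdot C_0=\deg Z_t-\tfrac12\big(b^2-E\cdot Z^h\big).\]
A general section of $H$ near the fiber which vanishes on $\Theta$ contains no component of $C_0$, and its pullback contains $G_i$. So $C_0\cdot G_i\le H\cdot C_0$. Similarly $Z^h\cdot G_i\le Z^h\cdot G_1$.

Apart from $\Theta_i$, only the cycles $Z^h$, $C_0$, $C_{i-1}$ and $C_i$ in $\CM_i^2$ can meet $G_i$. Using \eqref{next} we obtain
\[d_i-d_{i-1}\le\zeta_\Theta(Z^h)+\deg Z_t-\tfrac12b^2-\lambda_i(1-b)-2\lambda_i^2.\]
Now $\zeta_\Theta(Z^h)+\deg Z_t<4\gamma+\frac52$ and $\lambda_ib-\frac12b^2\le\frac12\lambda_i^2$. Therefore
\[d_i-d_{i-1}<4\gamma+\tfrac52-\lambda_i-\tfrac32\lambda_i^2=4(1-\lambda_i+\gamma)-\tfrac32(1-\lambda_i)^2.\]
The lemma follows from \eqref{alpha} by induction.
\end{proof}

\subsection{The center upstairs}
The center $B$ of $\nu$ on $Y_k$ lies over $P$. So it is either a fiber of $G_k$ or a point of $G_k$ outside $\Theta_k$. Near $B$ the log pullback of $(X,\CM-\gamma F)$ is
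\[\big(Y_k,\ \CM_k-\alpha_kG_k-\alpha_{k-1}G_{k-1}-\gamma\wF\big).\]
Here and below the terms with index $k-1$ are omitted if $k=1$.

If $B$ is a fiber, then $\mult_B\CM_k^2\le d_k<4\alpha_k$. This contradicts Proposition \ref{corti}(ii).

If $B$ is a point, then near $B$ we have $\CM_k^2=Z^h+C+C_{k-1}+C_k$. The last three cycles lie on $\wF$, $G_{k-1}$ and $G_k$ respectively. By \eqref{mults}, \eqref{next} and Lemma \ref{degrees},
\[\mult_BZ^h\le2,\qquad\mult_BC<4\gamma+2,\qquad\mult_BC_j<4\alpha_j\quad(j=k-1,k).\]
This contradicts Proposition \ref{corti}(i). Proposition \ref{local} is proved.

\section{Horizontal curves on a twist}
Now let $X$ satisfy the assumptions of Theorem \ref{main}. Thus $N\le3$, $\kappa\ge0$, and $L+\frac\kappa2F$ is nef. Let $X'=X_I$ with $|I|\le1$. Put $L'=L_I$, and let $Y'$ be the blow up of the half-points of $X'$. For a horizontal curve $\Gamma$ we measure the failure of the $K^2$-condition on $X'$ by the number
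\[\eta(\Gamma)=-\frac{(L'+\frac\kappa2F)\cdot\Gamma}{F\cdot\Gamma}.\]
By \eqref{twist} we have $\eta(\Gamma)\le\frac12$. If $\eta(\Gamma)>0$, then $|I|=1$, $\iota(\Gamma)\ne\Gamma$ and $L'\cdot\Gamma<0$.

Let $D_i$ be the divisor $x_i=0$. It is prime, because it contains no fiber and the Picard group of the generic fiber is generated by $L$. On $X$ we have
\begin{equation}\label{D0D1}
0\le D_0\cdot D_1\cdot\big(L+\tfrac\kappa2F\big)=2(a_0+a_1).
\end{equation}
So if $a_0+a_1=0$, then $D_0\cap D_1$ contains no vertical curve. The same then holds on $X'$, which is locally isomorphic to $X$ compatibly with the $D_i$.

\begin{Lemma}\label{numerics}
Suppose $\eta=\eta(\Gamma)>0$. Then
\begin{equation}\label{two}
4(a_0+a_1)\le N+N_c-4\eta,\qquad2A+N_c\le N+4-4\eta.
\end{equation}
Moreover, either $a_0+a_1=0$, or $(a_0,a_1,a_2)=(0,1,1)$, $N=3$, $N_c=2$ and $\eta\le\frac14$.
\end{Lemma}
\begin{proof}
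The system $|L'+a_2F|$ has no base curves, so $\frac\kappa2+\eta\le a_2$. The section $\xi$ of \eqref{xi}, considered on $X'$, does not vanish on $\Gamma$ because $\iota(\Gamma)\ne\Gamma$. So $\kappa+2\eta\le A+2-N_c$. By \eqref{kappa} these are the inequalities \eqref{two}.

If $a_0+a_1\ge1$, then $a_2\ge a_1\ge1$ and $A\ge2$. Now \eqref{two} gives
\[4+4\eta-N\le N_c\le N-4\eta.\]
Since $N\le3$, this forces $N=3$, $N_c=2$ and $\eta\le\frac14$. Then $A=2$ by \eqref{two}, and so $(a_0,a_1,a_2)=(0,1,1)$.
\end{proof}

\begin{Lemma}\label{disjoint}
If $\eta(\Gamma)>\frac14$, then $\Gamma$ meets no half-line on $Y'$.
\end{Lemma}
\begin{proof}
By Lemma \ref{numerics} we have $a_0+a_1=0$. Hence $a_0\le0$, so $D_0\cdot\Gamma<0$ and $\Gamma\subset D_0$. Suppose $\Gamma$ meets a half-line $\Theta$. Then $x_0$ vanishes at the point $\varphi(\Theta)$. It is enough to show that we may assume that $x_1$ vanishes there too, since then $D_0\cap D_1$ contains a vertical curve.

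If $a_1=a_2$, we replace $x_1$ by a suitable linear combination of $x_1$ and $x_2$. If $a_1<a_2$, we claim that $\Gamma\subset D_1$. Otherwise $a_1\ge\frac\kappa2+\eta(\Gamma)>0$, so $A=a_2\ge2$. By \eqref{two} we get $N_c\le1$. Then \eqref{kappa} gives $\frac\kappa2\ge a_2-1\ge a_1$, a contradiction.
\end{proof}

\begin{Prop}\label{Kcond}
There is no mobile boundary $\CM\equiv L'-\varepsilon F$ on $X'$ with $\varepsilon>0$.
\end{Prop}

Suppose that $\CM$ exists. Since $\CM^2\cdot(L'+\frac\kappa2F)=-4\varepsilon$, there is a curve $\Gamma$ with $\eta(\Gamma)>0$. The divisor $L'+\frac{\kappa+1}2F$ is nef, so
\[0\le\CM\cdot D_0\cdot\big(L'+\tfrac{\kappa+1}2F\big)=1+2a_0-2\varepsilon.\]
Thus $a_0\ge0$. By Lemma \ref{numerics} we have $a_0=0$, hence $\varepsilon\le\frac12$, and two cases remain.

\subsection{The case $a_0=a_1=0$}
Both $D_0$ and $D_1$ contain $\Gamma$, and therefore also $\iota(\Gamma)$. Hence $D_0\cdot D_1=\Gamma+\iota(\Gamma)$ is a sum of two sections. By \eqref{D0D1}, on $X$ we have $L\cdot\Gamma=L\cdot\iota(\Gamma)=-\frac\kappa2$. In particular $\kappa$ is an integer.

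Every half-point lies on $D_0\cap D_1$, hence on a section, so $N_c=0$. By \eqref{kappa} the number $N$ is even, so $N=2$ and $\kappa$ is odd. Thus $\kappa\ge1$, and \eqref{twist} gives
\[L'\cdot\iota(\Gamma)\le-\tfrac\kappa2+\tfrac12\le0.\]

So on a resolution of $D_0\subset X'$, the pullback of $D_1\sim L'$ is an effective divisor which has non-positive degree on each of its components. The positive part of its Zariski decomposition is supported on these components, so it has square zero. Hence $L'|_{D_0}$ is not big. On the other hand, $L'$ is a positive combination of $\CM$ and an ample divisor, so $L'|_{D_0}$ is big. This is a contradiction.

\subsection{The case $(a_0,a_1,a_2)=(0,1,1)$}
Here $N=3$, $N_c=2$, $\kappa=\frac32$, and $\xi\in H^0(X',2L'+2F)$. We have $p\xi^2=g$ for a section $g$ of $4H+6F$ on $\MP$.

Let $\ell_1,\ell_2,\ell_3$ be the linear forms defining the fibers with ordinary points. By Proposition \ref{equation}, on the fiber $\ell_i=0$ the section $\xi$ equals a quadratic form in $x_0,x_1,x_2$. This form extends to a section $q_i$ of $2H+2F$ on $\MP$. Put
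\[s_i=(\xi-q_i)/\ell_i\in H^0(X',2L'+F).\]
Away from the fibers $\ell_j=0$ with $j\ne i$, the section $s_i$ can serve as the coordinate of weight $2$. Let $\Lambda\subset|2L'+F|$ be spanned by $s_1,s_2,s_3$ and $x_0\cdot H^0(X',L'+F)$. Its base scheme is
\[\Xi=\{x_0=s_1=s_2=s_3=0\},\]
and it contains no half-point.

The surface $x_0=0$ in $\MP$ is $\MP^1\times\MP^1_{x_1,x_2}$. On it $g$ has bidegree $(2,4)$ and the $q_i$ have bidegree $(0,2)$. Let $\Xi_0\subset\MP^1_{x_1,x_2}$ be the scheme $q_1=q_2=q_3$. Since $\ell_is_i-\ell_js_j=q_j-q_i$, the projection to $\MP$ embeds $\Xi$ into $\MP^1\times\Xi_0$. Over the generic point of the base the image is cut out by $g-pq_1^2$. On $\MP^1\times\Xi_0$ this form has degree $2$ along the base and vanishes on three fibers, so it is zero. Thus $\Xi\cong\MP^1\times\Xi_0$.

The generic fiber of $X'$ has no curves of degree $1$, so $\Xi_0\ne\MP^1$. Therefore $\Xi_0$ is finite, possibly empty, of length at most $2$. As a cycle $\Xi=\sum k_jB_j$, where $\sum k_j\le2$ and the $B_j$ are disjoint sections with $L'\cdot B_j=-1$.

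Let $S\in\Lambda$ be general. The scheme $\Xi$ is a local complete intersection, and $\Lambda$ generates its twisted conormal bundle. This bundle has rank $2$, so the equation of $S$ gives a nowhere vanishing section of it. Hence $\Xi$ is a Cartier divisor on $S$. Since $k_j\le2$, the surface $S$ is smooth at the generic points of $\Xi$, and so it is normal. By adjunction
\[-2=(K_S+\Xi)\cdot B_j=(L'+F)\cdot B_j+k_j(B_j^2)_S=k_j(B_j^2)_S.\]

Write $\CM|_S=\mathcal N+\sum\mu_jB_j$, where $\mathcal N$ is mobile. We have $\CM^2\cdot S=-1-8\varepsilon$ and $\CM\cdot B_j=-1-\varepsilon$. Therefore
\begin{align*}
0\le\mathcal N^2&=-1-8\varepsilon+\sum\Big(2(1+\varepsilon)\mu_j-\frac{2\mu_j^2}{k_j}\Big)\\
&\le-1-8\varepsilon+\frac{(1+\varepsilon)^2}2\sum k_j\le\varepsilon^2-6\varepsilon<0.
\end{align*}
This contradiction proves Proposition \ref{Kcond}.

\subsection{Epilogue}
\begin{proof}[Proof of Theorem \ref{main}]
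Let $\chi$ be a birational map from $X$ to a Mori fiber space, and let $\CM$ be as in Section 5. Choose a twist $X'=X_I$ as in Lemma \ref{untwist}. Composing $\chi$ with $\iota$ replaces $I$ by its complement. Since $N\le3$, we may thus assume that $|I|\le1$. The pair remains canonical on the generic fiber.

Define $\lambda$, $\gamma_t$, $Z^h$ and $Z_t$ on $X'$, and put
\[h=-\big(L'+\tfrac\kappa2F\big)\cdot Z^h.\]
Then $h\le1$, because $\eta\le\frac12$. Since $\CM^2\cdot(L'+\frac\kappa2F)=4\lambda$, we have
\begin{equation}\label{sum}
\sum\deg Z_t=4\lambda+h.
\end{equation}

Let $\Theta$ be a half-line on $Y'$. For every horizontal curve $\Gamma$,
\[\eta(\Gamma)\,F\cdot\Gamma+\zeta_\Theta(\Gamma)\le\tfrac54F\cdot\Gamma.\]
If $\eta(\Gamma)\le\frac14$, this follows from the first inequality in \eqref{zeta}. Otherwise it follows from Lemma \ref{disjoint} and the second one. Summing over the components of $Z^h$, we get $h+\zeta_\Theta(Z^h)\le\frac52$.

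If some $\gamma_t$ is positive, then Proposition \ref{local}, applied to one such fiber with this $h$ and to the others with $h=0$, gives $\sum\deg Z_t\ge4\sum\gamma_t+h$. By \eqref{sum} we get $\lambda\ge\sum\gamma_t$. If all $\gamma_t$ vanish, the same inequality holds by Proposition \ref{Kcond}.

By Proposition \ref{NF} the map $\chi$ takes fibers to fibers, and by Proposition \ref{isk} the generic fibers are isomorphic. Hence $X$ is birationally rigid.
\end{proof}

\end{document}
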